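\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage[margin=3.3cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inc}{\mathrm{in}}
\newcommand{\pr}{\mathrm{pr}}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ex}[defn]{Example}
\newtheorem{rem}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem*{thm*}{Theorem}

\title{Generalized Kauer moves via traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

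\begin{center}
\begin{minipage}{0.8\textwidth}
\textbf{Abstract.} Soto proved that mutating a Brauer graph algebra at an arbitrary set of edges produces the algebra of the graph obtained by a generalized Kauer move \cite{Sot1}. We give a short proof of this theorem by linear algebra. The relations of a Brauer graph algebra form the radical of a trace form on its path algebra. We show that the trace form of the moved graph is the supertrace of the mutated complex, and conclude by comparing dimensions. No gentle algebra or surface is involved, and no relation has to be checked up to homotopy.
\end{minipage}
\end{center}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Brauer graph algebras are symmetric algebras attached to graphs with a cyclic order at each vertex. They originate in modular representation theory \cite{DF}, and \cite{Sch2} surveys their theory. They form a class closed under derived equivalence \cite{AZ}, and the equivalence classes are determined in \cite{OZ}.

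Explicit equivalences come from the complexes of Okuyama and Rickard \cite{Oku,Ric2}, which are instances of silting mutation \cite{AI}. The effect of mutating at one edge is a local move of the graph, described by Kauer \cite{Kau} and Aihara \cite{Aih}. Soto \cite{Sot1} defined a move for any set of edges, showed that it is in general not a sequence of Kauer's moves, and proved the following result.

\begin{thm*}[Soto; Theorem \ref{thm:main} below]
Let $\Gamma$ be a Brauer graph of multiplicity one, with algebra $B$, and let $E$ be any set of edges. Let $B_E$ be the algebra of the graph obtained from $\Gamma$ by the generalized Kauer move of $E$.
\begin{enumerate}[label=(\arabic*)]
\item The left mutation of $B$ over the projective module given by the edges outside $E$ is a tilting complex with endomorphism algebra $B_E$.
\item The algebras $B$ and $B_E$ are derived equivalent.
\end{enumerate}
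\end{thm*}

The proof in \cite{Sot1} writes $B$ as the trivial extension of a gentle algebra \cite{Sch1} and develops a graded version of the moves. It mutates the gentle algebra in the surface model of \cite{OPS}, examining eight local configurations, and returns to $B$ by Rickard's theorem on trivial extensions \cite{Ric2}. The sequel \cite{Sot2} treats multiplicities and skew Brauer graphs by reducing to that result through coverings; see \cite{Xin} for related moves for fractional Brauer graph algebras. We know of no other proof of (1) for an arbitrary set of edges.

Our proof takes place in $B$. Write $B_E=kQ'/I'$ and let $T$ be the mutated complex. The ideal $I'$ is the radical of the form $t'$ which equals $1$ on special cycles and $0$ on all other paths. We send the arrows of $Q'$ to explicit chain maps, obtaining $\Phi:kQ'\to\End(T)$, and check on paths that the supertrace of $\Phi(p)$ is $t'(p)$. This forces $\ker\Phi\subseteq I'$. Since $\End(T)$ and $B_E$ have the same dimension, $\Phi$ is surjective with kernel $I'$. Part (1) is thus proved from the definitions, and the only result we quote is Rickard's Morita theorem, to deduce (2). The argument also applies to arbitrary multiplicities, without the hypothesis on the characteristic made in \cite{Sot2} (Remark \ref{rem:mult}).

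Several ingredients are borrowed. The moves and the form of the approximations are those of \cite{Sot1}. Computing $\dim\End(T)$ as an Euler characteristic goes back to Happel \cite{Hap}, and Aoki and Zhang use it for the mutation of a Brauer configuration algebra at one polygon \cite{AoZ}. The transfer of a symmetrizing form along a tilting complex is also known; see for instance \cite[Theorem 4.7]{Eis} for orders. Our contribution is to let this form determine the relations of the mutated algebra.

Section \ref{sec:moves} describes Brauer graph algebras through their trace form and makes the moves explicit. Section \ref{sec:mutation} constructs the mutated complex and proves the theorem.

\section*{Notations and conventions}
\addcontentsline{toc}{section}{Notations and conventions}

We work over an algebraically closed field $k$, with finitely generated right modules. For a finite dimensional algebra $A$, we write $\per(A)$ for the homotopy category of bounded complexes of projective modules. Morphisms between complexes are taken in this category. Both paths and maps compose from right to left. Thus a path from $i$ to $j$ lies in $e_jAe_i$, and we identify it with the map $e_iA\to e_jA$ given by left multiplication.

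\section{Brauer graphs and their moves}\label{sec:moves}

This section contains the two combinatorial facts that we need: a description of the relations by a linear form, and a description of the moved graph.

\subsection{Brauer graph algebras and their trace form}

A \emph{Brauer graph} (of multiplicity one) is a triple $\Gamma=(H,\iota,\sigma)$, where $H$ is a finite set of \emph{half-edges}, $\iota$ is an involution of $H$ without fixed points, and $\sigma$ is a permutation of $H$. The \emph{edges} are the pairs $[h]=\{h,\iota h\}$ and the \emph{vertices} are the $\sigma$-orbits. We write $s(h)$ for the vertex containing $h$, and $\val(v)$ for the number of half-edges at $v$.

The quiver $Q$ of $\Gamma$ has the edges as its vertices, and one arrow $a_h:[h]\to[\sigma h]$ for each $h\in H$. The arrow $a_h$ can be followed by $a_{\sigma h}$ or by $a_{\iota\sigma h}$. We call $a_{\iota\sigma h}a_h$ a \emph{turn}. A path $a_{\sigma^{l-1}h}\cdots a_{\sigma h}a_h$ with $l\geq1$ is \emph{straight}. It is \emph{proper} if $l<\val(s(h))$, and it is the \emph{special cycle} $C_h$ if $l=\val(s(h))$.

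\begin{defn}
The \emph{Brauer graph algebra} of $\Gamma$ is $B=kQ/I$, where $I$ is generated by the turns and the differences $C_h-C_{\iota h}$. We denote by $z_{[h]}$ the common class of $C_h$ and $C_{\iota h}$.
\end{defn}

This is the usual algebra, presented as in \cite{AoZ}. The customary relations $a_hC_h=0$ follow, because $a_hC_{\iota h}$ contains a turn. At a vertex of valency one we keep the redundant loop $a_h=C_{\iota h}$, which is often deleted. An isolated edge gives $k[x]/(x^2)$.

Let $t:kQ\to k$ be the linear form which is $1$ on the special cycles and $0$ on every other path.

\begin{lem}\label{lem:form}
We have $t(xy)=t(yx)$ for all $x,y\in kQ$, and
\[I=\{x\in kQ\mid t(xy)=0\text{ for all }y\in kQ\}.\]
The elements $e_i$, the elements $z_i$ and the proper straight paths form a basis of $B$.
\end{lem}

\begin{proof}
The first claim holds because special cycles are stable under rotation. No special cycle contains a turn. For a path $y$, both $t(C_hy)$ and $t(C_{\iota h}y)$ are $1$ if $y=e_{[h]}$ and $0$ otherwise. Hence $t(I)=0$, and $t$ descends to $B$.

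Since turns and the paths $a_hC_h$ vanish in $B$, the listed family spans $B$. For each member $p$ there is exactly one member $q$ with $t(qp)\neq0$: the elements $e_i$ and $z_i$ are paired, and a proper straight path is paired with the path completing it to a special cycle. The Gram matrix of the family is therefore invertible. So the family is a basis and the form is nondegenerate on $B$.
\end{proof}

Put $P_i=e_iB$ and $P_h=P_{[h]}$. A map between direct sums of such modules is a matrix over $B$. For an endomorphism $f$, let $\tr f$ be the sum of the values of $t$ on its diagonal entries. By Lemma \ref{lem:form}, for maps $f:P\to P'$ and $f':P'\to P$ we have $\tr(f'f)=\tr(ff')$, and this pairing is nondegenerate.

Proper straight paths correspond to ordered pairs of distinct half-edges at a common vertex. Matching $e_{[h]}$ and $z_{[h]}$ with $(h,h)$ and $(\iota h,\iota h)$, we see that $\dim e_jBe_i$ is the number of pairs $(h,h')\in i\times j$ with $s(h)=s(h')$. Consider the lattice with the vertices of $\Gamma$ as an orthonormal basis. Set $\partial P_h=s(h)+s(\iota h)$ and extend $\partial$ additively to all projective modules. The count then reads
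\begin{equation}\label{eq:cartan}
\dim\Hom(P,P')=\langle\partial P,\partial P'\rangle,\qquad\text{and in particular}\qquad\dim B=\sum_v\val(v)^2.
\end{equation}

\subsection{Generalized Kauer moves}

From now on we fix a set of edges $E$. Let $H'$ be the set of its half-edges and let $F=H\setminus H'$. Both sets are stable under $\iota$. A vertex contained in $H'$ is called \emph{inner}, and so are its half-edges.

If $h\in H$ is not inner, let $\nu h$ be the first of $\sigma h,\sigma^2h,\dots$ that lies in $F$. Then $\nu$ restricts to a permutation of $F$. For $g\in F$, list the half-edges $h\in H'$ with $\nu h=g$ as
\[S(g)=(h_1,\dots,h_r),\qquad r\geq0,\qquad \sigma:h_1\mapsto\cdots\mapsto h_r\mapsto g.\]
The nonempty lists $S(g)$ are the \emph{maximal sectors} of \cite{Sot1}. They partition the non-inner half-edges of $H'$.

\begin{defn}[Soto]
The \emph{generalized Kauer move} of $E$ turns $\Gamma$ into $\Gamma'=(H,\iota,\sigma')$, where
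\[\sigma'=\tau_{\mathrm{cut}}\,\sigma\,\tau_{\mathrm{paste}},\qquad\tau_{\mathrm{cut}}=\prod(h_1\ \ g),\qquad\tau_{\mathrm{paste}}=\prod(h_r\ \ \iota g).\]
Both products run over the nonempty lists $S(g)=(h_1,\dots,h_r)$.
\end{defn}

We write $Q'$, $a'_h$, $I'$, $t'$, $s'$ and $\val'$ for the data attached to $\Gamma'$, so that $B_E=kQ'/I'$.

\begin{lem}\label{lem:move}
The permutations $\sigma'$ and $\sigma$ agree on inner half-edges. If $g\in F$ and $S(\iota g)=(h_1,\dots,h_r)$, then
\[\sigma':\ g\mapsto h_1\mapsto\cdots\mapsto h_r\mapsto\nu g\qquad(\text{read $g\mapsto\nu g$ if $r=0$}).\]
\end{lem}

\begin{proof}
The permutation $\tau_{\mathrm{cut}}\sigma$ equals $\sigma$ on inner half-edges, equals $\nu$ on $F$, and permutes each maximal sector cyclically. If $r\geq1$, precomposing with $\tau_{\mathrm{paste}}$ exchanges its values at $g$ and $h_r$, which are $\nu g$ and $h_1$. If $r=0$, then $\tau_{\mathrm{paste}}$ fixes $g$.
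\end{proof}

In particular $\sigma'h=\sigma h$ whenever $h$ and $\sigma h$ lie in $H'$. Moreover, the non-inner vertices of both graphs correspond to the cycles of $\nu$ on $F$. We may thus identify the vertices of $\Gamma'$ with those of $\Gamma$ in such a way that
\begin{equation}\label{eq:source}
s'(h)=s(h)\ \text{ if $h\in F$ or $h$ is inner},\qquad s'(h)=s(g)\ \text{ if $h\in S(\iota g)$}.
\end{equation}

For non-inner $h$, let $\alpha_h=a_{\sigma^{l-1}h}\cdots a_h$, where $l\geq1$ is minimal with $\sigma^lh=\nu h$. For inner $h$, put $\alpha_h=0$. For $g\in F$, let $\alpha'_g=a'_{h_r}\cdots a'_{h_1}a'_g$ be the path of $Q'$ given by Lemma \ref{lem:move}. Both $\alpha_g$ and $\alpha'_g$ lead straight from $g$ to $\nu g$. For $g_1,\dots,g_l\in F$ we therefore have
\begin{equation}\label{eq:cycles}
t(\alpha_{g_l}\cdots\alpha_{g_1})=t'(\alpha'_{g_l}\cdots\alpha'_{g_1}),
\end{equation}
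because each product is a special cycle exactly when $(g_1\ \cdots\ g_l)$ is a cycle of $\nu$.

\section{Compatibility with tilting mutation}\label{sec:mutation}

We first write down the mutated complex and find the dimension of its endomorphism algebra. We then identify this algebra by computing traces.

\subsection{The mutated complex}

An object $T$ of $\per(B)$ is \emph{tilting} if $\Hom(T,T[n])=0$ for $n\neq0$ and $T$ generates $\per(B)$ as a thick subcategory. In that case $B$ and $\End(T)$ are derived equivalent, by Rickard's theorem \cite[Theorem 6.4]{Ric1}.

Write $B=P_E\oplus P_F$, where $P_E=\bigoplus_{i\in E}P_i$ and $P_F=\bigoplus_{i\notin E}P_i$. A map $d:P_E\to U$ with $U\in\add P_F$ is a \emph{left $\add P_F$-approximation} if every map $P_E\to P_F$ factors through it. It is \emph{minimal} if every $\phi\in\End(U)$ with $\phi d=d$ is invertible. The \emph{left mutation} $\mu^+(B;P_F)$ is the direct sum of $P_F$ and the cone of a minimal left approximation \cite{AI}.

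Put $U_h=P_h$ for $h\in F$, put $U_h=P_{\nu h}$ for non-inner $h\in H'$, and put $U_h=0$ for inner $h$. Define complexes in degrees $-1$ and $0$ by
\[T_{[h]}=\bigl(0\longrightarrow P_h\bigr)\ \text{ for }h\in F,\qquad
T_{[h]}=\Bigl(P_h\xrightarrow{\ \binom{\alpha_h}{\alpha_{\iota h}}\ }U_h\oplus U_{\iota h}\Bigr)\ \text{ for }h\in H'.\]
Let $T=(T^{-1}\xrightarrow{d}T^0)$ be the direct sum of the $T_i$ over all edges $i$.

\begin{prop}\label{prop:tilting}
The complex $T$ is $\mu^+(B;P_F)$. It is tilting, and $\dim\End(T)=\dim B_E$.
\end{prop}

\begin{proof}
\emph{Mutation.} Let $h\in H'$. A nonzero path from $[h]$ to an edge outside $E$ is straight, so it begins with $\alpha_h$ or $\alpha_{\iota h}$. Hence $d:P_E\to\bigoplus_{h\in H'}U_h$ is a left approximation. Suppose that $\phi d=d$. In any row of $\phi-\id$, the entries $x,y$ in the columns $h,\iota h$ satisfy $x\alpha_h+y\alpha_{\iota h}=0$. If $U_h\neq0$, then $\alpha_h$ belongs to the basis of Lemma \ref{lem:form}, and its coefficient in this sum is the coefficient of the trivial path in $x$. So all entries of $\phi-\id$ lie in the radical of $B$, and $\phi$ is invertible.

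\emph{Tilting.} The thick subcategory generated by $T$ contains $P_F$ and the cone of $d$, hence $P_E$, hence $B$. The spaces $\Hom(T,T[n])$ are the cohomology of the complex
\[\Hom(T^0,T^{-1})\xrightarrow{\ w\mapsto(wd,\,dw)\ }\End(T^{-1})\oplus\End(T^0)\xrightarrow{\ (f',f)\mapsto df'-fd\ }\Hom(T^{-1},T^0),\]
placed in degrees $-1,0,1$. As $T^0\in\add P_F$, every map $T^{-1}\to T^0$ has the form $fd$, so the second arrow is surjective. If $dw=0$, then $\tr(fd\,w)=0$ for all $f$, so $w=0$ by nondegeneracy. Thus the first arrow is injective, and $T$ is tilting.

\emph{Dimension.} Taking the Euler characteristic and using \eqref{eq:cartan}, we get $\dim\End(T)=\langle c,c\rangle$, where
\[c=\partial T^0-\partial T^{-1}=\sum_{g\in F}s(g)+\sum_{h\in H'}\bigl(\partial U_h-s(h)\bigr).\]
For $h\in S(\iota g)$ we have $\partial U_h=s(g)+s(\iota g)$ and $s(h)=s(\iota g)$. By \eqref{eq:source}, each half-edge $h\in H$ therefore contributes $s'(h)$ to $c$ if it is not inner, and $-s'(h)$ if it is inner. So the coefficient of a vertex $v$ in $c$ is $\pm\val'(v)$, and $\langle c,c\rangle=\sum_v\val'(v)^2=\dim B_E$.
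\end{proof}

\subsection{The endomorphism algebra}

We can now turn to the main result.

\begin{thm}\label{thm:main}
The complex $T=\mu^+(B;P_F)$ is tilting and $\End(T)\simeq B_E$. In particular, $B$ and $B_E$ are derived equivalent.
\end{thm}

For a chain map $f:T\to T$, define the \emph{supertrace} by $\str f=\tr f^0-\tr f^{-1}$, where superscripts denote degrees. It vanishes on null-homotopic maps because $\tr(dw)=\tr(wd)$. So it is a linear form on $\End(T)$, and $\str(ff')=\str(f'f)$. We shall compare it with $t'$.

To do so, we attach a chain map $b_h:T_{[h]}\to T_{[\sigma'h]}$ to each arrow $a'_h$. Let $\inc_h:U_h\to T^0_{[h]}$ and $\pr_h:T^0_{[h]}\to U_h$ be the inclusion and the projection. They are identities for $h\in F$, while $\pr_{\iota h}\inc_h=0$ for $h\in H'$.

For $g\in F$ and $S(\iota g)=(h_1,\dots,h_r)$, the modules $U_g,U_{h_1},\dots,U_{h_r}$ all equal $P_g$. Define $u_h:U_h\to U_{\sigma'h}$ for $h=g,h_1,\dots,h_r$ as the successive maps in
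\[U_g\xrightarrow{\ \id\ }U_{h_1}\xrightarrow{\ \id\ }\cdots\xrightarrow{\ \id\ }U_{h_r}\xrightarrow{\ \alpha_g\ }U_{\nu g}\qquad(u_g=\alpha_g\text{ if }r=0),\]
and put $u_h=0$ for inner $h$. Set
\[b_h^0=\inc_{\sigma'h}\,u_h\,\pr_h,\qquad
b_h^{-1}=\begin{cases}a_h&\text{if }h,\sigma h\in H',\\0&\text{otherwise.}\end{cases}\]
For $r\geq1$, the maps $b_g,b_{h_1},\dots,b_{h_r}$ are the horizontal arrows in
\[
\begin{tikzcd}[column sep=large]
0\arrow[r]\arrow[d]&P_{h_1}\arrow[r,"a_{h_1}"]\arrow[d]&\cdots\arrow[r,"a_{h_{r-1}}"]&P_{h_r}\arrow[r]\arrow[d]&0\arrow[d]\\
P_g\arrow[r,"\binom{1}{0}"]&P_g\oplus U_{\iota h_1}\arrow[r,"{\mathrm{diag}(1,0)}"]&\cdots\arrow[r,"{\mathrm{diag}(1,0)}"]&P_g\oplus U_{\iota h_r}\arrow[r,"{(\alpha_g\ 0)}"]&P_{\nu g}.
\end{tikzcd}
\]

Each $b_h$ is a chain map. There is nothing to check for $h\in F$. If $h,\sigma h\in H'$, then $db_h^{-1}=b_h^0d$ follows from $\alpha_{\sigma h}a_h=\alpha_h$ and $\alpha_{\iota\sigma h}a_h=0$. If $h\in H'$ and $\sigma h=\iota g\in F$, then $b_h^0d=\alpha_ga_h$ contains a turn and is zero.

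Finally, choose one half-edge at each inner vertex. Put $\varepsilon_h=-1$ for the chosen half-edges and $\varepsilon_h=1$ for all others. Since $kQ'$ is a path algebra, there is an algebra homomorphism
\[\Phi:kQ'\longrightarrow\End(T),\qquad e_i\longmapsto\id_{T_i},\qquad a'_h\longmapsto\varepsilon_hb_h.\]

\begin{lem}\label{lem:trace}
We have $\str\circ\,\Phi=t'$.
\end{lem}

\begin{proof}
Both sides vanish on trivial paths and on paths that are not closed. Let $p=a'_{x_n}\cdots a'_{x_1}$ be closed, with indices read modulo $n$, so that $x_{j+1}$ is $\sigma'x_j$ or $\iota\sigma'x_j$. Put $b=b_{x_n}\cdots b_{x_1}$. We claim that
\begin{enumerate}[label=(\alph*)]
\item $\tr b^{-1}$ is $1$ if $p$ is a special cycle at an inner vertex, and $0$ otherwise;
\item $\tr b^{0}$ is $1$ if $p$ is a special cycle at a non-inner vertex, and $0$ otherwise.
\end{enumerate}
This implies the lemma, since the product of the signs $\varepsilon_{x_j}$ along a special cycle is $-1$ at an inner vertex and $1$ at any other vertex.

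(a) We have $b^{-1}=0$ unless all $x_j$ and $\sigma x_j$ lie in $H'$, in which case $b^{-1}=a_{x_n}\cdots a_{x_1}$. Such a path is a special cycle of $Q$ exactly when $x_1,\dots,x_n$ go once around an inner vertex. As $\sigma=\sigma'$ at inner vertices, this proves (a).

(b) By cyclicity of the trace,
\[\tr b^0=\tr\Bigl((\pr_{x_1}\inc_{\sigma'x_n})\,u_{x_n}\cdots(\pr_{x_2}\inc_{\sigma'x_1})\,u_{x_1}\Bigr).\]
This is zero if some $x_j$ is inner, or if $x_{j+1}=\iota\sigma'x_j\in H'$ for some $j$. In both cases $p$ is not a special cycle at a non-inner vertex, so (b) holds.

Otherwise no $x_j$ is inner, and $x_{j+1}=\sigma'x_j$ whenever $\sigma'x_j\in H'$. By Lemma \ref{lem:move}, the path $p$ then follows every sector that it meets to its end, where it reaches an edge outside $E$. After a rotation, which affects neither side of (b), we may assume that $x_1\in F$, and then $p=\alpha'_{g_l}\cdots\alpha'_{g_1}$ with $g_1,\dots,g_l\in F$. The maps $b_h^0$ along $\alpha'_g$ compose to $\alpha_g$. Hence $b^0=\alpha_{g_l}\cdots\alpha_{g_1}$, and $\tr b^0=t'(p)$ by \eqref{eq:cycles}.
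\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $x\in\ker\Phi$. By Lemma \ref{lem:trace}, $t'(xy)=\str(\Phi(x)\Phi(y))=0$ for all $y\in kQ'$. By Lemma \ref{lem:form} applied to $\Gamma'$, this means that $x\in I'$. Therefore
\[\dim B_E=\dim kQ'/I'\leq\dim kQ'/\ker\Phi\leq\dim\End(T).\]
The two ends are equal by Proposition \ref{prop:tilting}. So $\ker\Phi=I'$ and $\Phi$ is surjective, that is, $B_E\simeq\End(T)$. The same proposition shows that $T$ is tilting, and Rickard's theorem gives the derived equivalence.
\end{proof}

\begin{rem}\label{rem:mult}
Suppose that each vertex $v$ has a multiplicity $m(v)\geq1$, which it keeps in $\Gamma'$ under the identification \eqref{eq:source}. Theorem \ref{thm:main} remains true, in every characteristic, and the proof changes in three places.
\begin{enumerate}[label=(\roman*)]
\item A special cycle at $v$ now goes $m(v)$ times around $v$, and a straight path is proper if it is shorter than that. Accordingly, replace ``once'' by ``$m(v)$ times'' in the proof of (a). In \eqref{eq:cycles}, each product is special exactly when $g_1,\dots,g_l$ run $m(v)$ times through the cycle of $\nu$ at some vertex $v$.
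\item Each pair of half-edges at $v$ accounts for $m(v)$ basis elements of $B$. So we put $\langle v,v\rangle=m(v)$, and both dimensions in Proposition \ref{prop:tilting} become $\sum_vm(v)\val'(v)^2$.
\item For the chosen half-edge $h$ at an inner vertex $v$, take $\varepsilon_h\in k$ with $\varepsilon_h^{m(v)}=-1$. This is the only use of the algebraic closedness of $k$.
\end{enumerate}
\end{rem}

\begin{ex}
Let $\Gamma$ have edges $j=\{j^+,j^-\}$ for $1\leq j\leq4$, with $\sigma=(1^+\,2^+\,3^+\,4^+)(1^-\,3^-)(2^-)(4^-)$, and let $E=\{1,2\}$. The maximal sectors are $S(3^+)=(1^+,2^+)$ and $S(3^-)=(1^-)$, and the only inner half-edge is $2^-$. Lemma \ref{lem:move} gives
\[\sigma'=(3^+\,1^-\,4^+)(3^-\,1^+\,2^+)(2^-)(4^-).\]
The summands of $T$ are $P_3$, $P_4$, $T_2=(P_2\to P_3)$ and $T_1=(P_1\to P_3\oplus P_3)$. We find $c=3s(3^+)+3s(3^-)-s(2^-)+s(4^-)$, so $\dim\End(T)=20$, whereas $\dim B=22$. The two special cycles of $Q'$ starting at the edge $1$ act on $T_1$ by zero in degree $-1$, and by $\mathrm{diag}(z_3,0)$ and $\mathrm{diag}(0,z_3)$ in degree $0$. Both maps have supertrace $1$. The theorem shows that they are homotopic, although no homotopy was constructed in its proof.
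\end{ex}

\end{document}
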